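\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\MdR}{\mathscr{M}_{\mathrm{dR}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
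\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the non-abelian Katz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Litt showed that if the isomonodromy foliation of a smooth projective family $X\to S$ has zero $p$-curvature in rank $r$ for infinitely many primes $p$, then $\pi_1(S)$ acts through a finite group on the integral points of the $\SL_r$-character variety of a fiber. We give a short proof of this theorem and of its application to the Bost/Ekedahl--Shepherd-Barron--Taylor conjecture.

We evaluate the $p$-curvature only on first-order deformations of Frobenius pullbacks. We then show that the monodromy orbit of a trace function has bounded degree and bounded coefficients. In particular, the reduced character variety embeds equivariantly in a finite-dimensional unitary representation of $\pi_1(S)$.
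\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Katz \cite{Kat72} proved that a Gauss--Manin connection whose $p$-curvature vanishes for infinitely many $p$ has finite monodromy. Lam and Litt \cite{LL26} recently proved the same for non-abelian cohomology, that is, for the moduli of local systems on the fibers of a family. To do so they developed non-abelian versions of the conjugate filtration, of Katz's formula, and of the Hodge index theorem. The purpose of this paper is to reach their finiteness theorems by a direct route, which requires no study of the geometry of the de Rham or Dolbeault moduli spaces.

\subsection{Main results}

Throughout, $R\subset\CC$ is a finitely generated $\ZZ$-algebra, $S$ is a smooth $R$-scheme, and $f\colon X\to S$ is smooth and projective with geometrically connected fibers. We fix $s\in S(\CC)$ and $r\geq1$. Over $\CC$ we always work on the connected component of $S_\CC$ containing $s$. Put
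\[
\Gamma=\pi_1(S(\CC)^{\mathrm{an}},s),\qquad \pi=\pi_1(X_s(\CC)^{\mathrm{an}}),\qquad M_B=\Hom(\pi,\SL_r)/\!\!/\SL_r .
\]
The character variety $M_B$ is an affine scheme of finite type over $\ZZ$ \cite{Ses77}, whose complex points are the conjugacy classes of semisimple representations. The outer action of $\Gamma$ on $\pi$ gives an action on $M_B$. Each $g\in\pi$ defines a function $\tr_g\colon[\rho]\mapsto\tr\rho(g)$ on $M_B$, defined over $\ZZ$, and finitely many of these generate the coordinate ring of $M_{B,\CC}$ \cite{Pro76}.

On the de Rham side, $\MdR(X/S,r)$ denotes the stack of all rank $r$ flat bundles on $X/S$ with trivialized determinant. It carries Simpson's non-abelian Gauss--Manin connection, or \emph{isomonodromy foliation} \cite[\S8]{Sim94}, whose $p$-curvature is recalled in \S\ref{sec:GM}. Write $\Zbar\subset\CC$ for the algebraic integers. We reprove the two main theorems of \cite{LL26}.

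\begin{thmx}[Lam--Litt]\label{thm:A}
Suppose that there are infinitely many primes $p$ modulo which the isomonodromy foliation on $\MdR(X/S,r)$ has zero $p$-curvature. Then $\Gamma$ acts on $M_B(\Zbar)$ through a finite quotient.
\end{thmx}

Ekedahl--Shepherd-Barron--Taylor \cite{ESBT} and Bost \cite{Bos01} conjectured that a foliation with zero $p$-curvature for almost all $p$ has algebraic leaves. The second theorem confirms this for isomonodromy, under a condition on the group $\pi$.

\begin{thmx}[Lam--Litt]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, assume also that each irreducible component of $M_B$ contains a $\Zbar$-point. Then $\Gamma$ acts on $M_B(\CC)$ through a finite quotient, and hence every leaf of the isomonodromy foliation is algebraic.
\end{thmx}

Here the leaves are taken in the coarse moduli space, where they correspond to the $\Gamma$-orbits in $M_B(\CC)$; see \S\ref{subsec:esbt}.

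\subsection{Structural results and strategy}

Like the proofs of Katz and of Lam--Litt, ours has three steps. For a tangent vector $v$ to $S/R$ at a point $t$, let $\kappa(v)\in H^1(X_t,T_{X_t})$ be its Kodaira--Spencer class.

\medskip
\emph{Step 1. (Arithmetic---first order is enough)} We view a section $\theta$ of $\End(\sE)\otimes\Omega^1$ as a map from the tangent sheaf to $\End(\sE)$.

\begin{thmx}\label{thm:C}
The hypothesis of Theorem~\ref{thm:A} implies the following.
\begin{itemize}
\item[$(*)$] For all $t\in S(\CC)$, all tangent vectors $v$ at $t$, all rank $r$ vector bundles $\sE$ on $X_t$ with trivial determinant, and all traceless $\theta\in H^0(X_t,\End(\sE)\otimes\Omega^1_{X_t})$, the class $\theta(\kappa(v))\in H^1(X_t,\End(\sE))$ is zero.
\end{itemize}
\end{thmx}

After reduction mod $p$, the section $\theta$ defines a deformation of the flat bundle $F^*\sE$ over $k[\epsilon]/\epsilon^2$ with $p$-curvature $\epsilon F^*\theta$. We apply the hypothesis to this one flat bundle. Because $\epsilon^2=0$, there is no need for $\theta$ to be nilpotent.

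\medskip
\emph{Step 2. (Geometry---the monodromy is linear and unitary)}

\begin{thmx}\label{thm:D}
Assume $(*)$. Then for each $g\in\pi$, the $\Gamma$-orbit of $\tr_g$ is a bounded subset of a finite-dimensional space of functions on $M_B(\CC)$. In particular, $(M_{B,\CC})_{\mathrm{red}}$ admits an equivariant closed embedding into a finite-dimensional unitary representation of $\Gamma$.
\end{thmx}

By Stokes' theorem, $(*)$ implies that $\Gamma$ preserves the energy of harmonic metrics. Traces are at most exponential in the square root of the energy, and this square root is at most logarithmic in the matrix entries of the representation. So a single polynomial bounds all the functions in the orbit of $\tr_g$.

\medskip
\emph{Step 3. (Topology)} The jets of these functions at a $\Zbar$-point are bounded and lie in a lattice, so there are finitely many of them. On a component through the point, the functions are determined by their jets of some fixed order. Thus $\Gamma$ permutes a finite set of coordinates.

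\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{0.50\textwidth}|p{0.33\textwidth}|}
\hline
\textbf{Step} & \textbf{Lam--Litt} & \textbf{This paper}\\
\hline
1 & Conjugate moduli stack, non-abelian Katz formula, Ogus--Vologodsky correspondence and its cohomology comparison, equisingularity, degeneration to the nilpotent cone & One explicit flat bundle over the dual numbers\\
\hline
2 & Harmonic metrics, reduction to curves, formulas of Chen and Gardiner, properness of the energy, hyperk\"ahler metric and its potential & Harmonic metrics, Stokes' theorem, two elementary inequalities\\
\hline
3 & Finite orbits of integral points, Rumely's theorem, finiteness on tangent spaces, rigidity of isometries & Krull's intersection theorem\\
\hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs}
\end{table}

The only deep result used to prove finiteness is the existence and pluriharmonicity of harmonic metrics (Theorem~\ref{thm:corlette}), which \cite{LL26} also uses.

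\begin{remark}
We do not reprove the non-abelian Katz formula or the invariance of the hyperk\"ahler metric, which are of independent interest. Also, our test bundles need not be semistable. The hypothesis of Theorem~\ref{thm:A} covers them, since here as in \cite{LL26} it concerns the whole stack, but the argument of \cite[\S4.2]{LL26} needs that hypothesis only on the semistable locus.
\end{remark}

\subsection{Related works}

The closest work is of course \cite{LL26}. We take from it the three-step plan, which goes back to \cite{Kat72}, and the idea that the energy should be constant along leaves \cite[Lemma 5.3.1]{LL26}. The problem had been studied earlier by Menzies \cite{Men19}. Barz \cite{Bar26} has given a conceptual proof of a variant of the non-abelian Katz formula using de Rham stacks; he does not treat the other steps.

The cocycle in Lemma~\ref{lem:cocycle} is due to Lam and Litt \cite[Appendix B]{LL25}, and we rederive it from the definition. Construction~\ref{con:H} is built from the local formulas of Deligne--Illusie \cite{DI87}. It is the first-order part of the inverse Cartier transform of Ogus--Vologodsky \cite{OV07}, in the form given by Lan--Sheng--Zuo \cite{LSZ15}, and hence of the canonical sections of \cite[\S4.1]{LL26}.

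The first variation of the energy with respect to the complex structure is classical for curves (see \cite{DW07}); for higher-dimensional versions see \cite{CSYZ20,Hua21}. Its relation to isomonodromy is studied in \cite{CTW25,Hit26}. Comparisons between energy and traces, such as Lemma~\ref{lem:estimates}, are familiar from the harmonic map approach to the Morgan--Shalen compactification \cite{DDW98}. To our knowledge, what is new here is the observation that a first-order deformation suffices in Step 1, together with Theorem~\ref{thm:D} and its use in Step 3.

\subsection{Outline}

In \S\ref{sec:GM} we unwind the definition of the $p$-curvature. Theorem~\ref{thm:C} is proved in \S\ref{sec:arith} and Theorem~\ref{thm:D} in \S\ref{sec:geom}. We deduce Theorems~\ref{thm:A} and~\ref{thm:B} in \S\ref{sec:finite}.

\section{The $p$-curvature of the non-abelian Gauss--Manin connection}\label{sec:GM}

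In this section $k$ is an algebraically closed field of characteristic $p$, $t\in S(k)$ is a point, $v$ is a tangent vector to $S/R$ at $t$, and $Y=X_t$. We fix a cover of $Y$ by affine opens $U_i$. Let $\Lambda$ be a $k$-algebra and $(\sH,\nabla)$ a flat bundle on $Y_\Lambda/\Lambda$ of rank $r$ with trivialized determinant, that is, a $\Lambda$-point of $\MdR(X/S,r)$ over $t$. Its usual $p$-curvature is
\[
\psi(\xi)=\nabla(\xi)^p-\nabla(\xi^p)\in\End(\sH).
\]
This is $p$-linear in the vector field $\xi$: it is additive, and $\psi(a\xi)=a^p\psi(\xi)$ \cite[\S5]{Kat70}. Visibly $\psi(\xi)$ commutes with horizontal endomorphisms.

\subsection{Recollections on isomonodromy}

Let $P$ be the truncated divided power algebra with $k$-basis $1,x,x^{[2]},\dots,x^{[p]}$. In $P$ we have $x^p=0$, and the ideal $(x)$ is spanned by $x,\dots,x^{[p-1]}$. Thus
\[
P/(x)=k[\delta]/\delta^2,\qquad \delta=x^{[p]}.
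\]
Choose an arc $\Spec k[x]/x^p\to S\otimes_Rk$ through $t$ with velocity $v$, and let $\mathcal{Y}$ be the pullback of $X$ to this arc. By smoothness there are $k$-linear retractions $q_i\colon\mathcal{Y}|_{U_i}\to U_i$. The formula
\[
q_j^*y-q_i^*y\equiv x\,\kappa_{ij}(y)\pmod{x^2}
\]
defines vector fields $\kappa_{ij}$ on $U_i\cap U_j$, which form a cocycle representing $\kappa(v)$ (signs will play no role).

The isomonodromy foliation is given by a crystal structure on $\MdR(X/S,r)$, which extends $(\sH,\nabla)$ to a flat bundle on the base change of $\mathcal{Y}$ to $P\otimes_k\Lambda$. This extension is obtained by gluing the $q_i^*(\sH,\nabla)$ by Taylor's formula. In \'etale local coordinates $y_1,\dots,y_n$, with dual vector fields $\partial_l$, the gluing is
\begin{equation}\label{eq:taylor}
q_j^*u\longmapsto\sum_{m_1,\dots,m_n\geq0}\ \prod_l(q_j^*y_l-q_i^*y_l)^{[m_l]}\cdot q_i^*\bigl(\nabla(\partial_1)^{m_1}\cdots\nabla(\partial_n)^{m_n}u\bigr).
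\end{equation}
Over $P/(x)$ the arc becomes constant and each $q_i$ becomes the projection. We are left with a deformation of $(\sH,\nabla)$ over $\Lambda[\delta]/\delta^2$, on the fixed variety $Y$. Its class is the value at $(\sH,\nabla)$ of the \emph{$p$-curvature of the isomonodromy foliation}, in the direction $v$.

\begin{remark}
This is the definition of \cite[\S3.5]{LL26}, evaluated at a point. There one restricts the crystal structure to the subscheme $V(I+\bar I^{[p+1]})$ of the divided power envelope of the diagonal of $S$. Here $I$ is generated by the ideal of the diagonal and $\bar I$ is the divided power ideal, and one identifies $F^*\Omega^1_S$ with $\bar I/(I+\bar I^{[p+1]})$ by $F^*da\mapsto(a\otimes1-1\otimes a)^{[p]}$. Our arc and the constant arc together map $\Spec P/(x)$ to this subscheme, and $F^*da$ pulls back to $v(a)^p\delta$.
\end{remark}

\subsection{A cocycle for the $p$-curvature}

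\begin{lemma}\label{lem:cocycle}
If the $p$-curvature of the isomonodromy foliation vanishes at $(\sH,\nabla)$, then there are horizontal endomorphisms $b_i$ of $\sH|_{U_i}$ with $\psi(\kappa_{ij})=b_j-b_i$.
\end{lemma}

\begin{proof}
Write $q_j^*y_l-q_i^*y_l=xa_l$, so that $a_l\equiv\kappa_{ij}(y_l)$ mod $x$. Modulo $(x)$, the element $(xa_l)^{[m]}=a_l^mx^{[m]}$ equals $1$ if $m=0$, equals $\kappa_{ij}(y_l)^p\delta$ if $m=p$, and vanishes otherwise. As $\delta^2=0$ and $\partial_l^p=0$, the map \eqref{eq:taylor} reduces to
\[
1+\delta\sum_l\kappa_{ij}(y_l)^p\,\nabla(\partial_l)^p=1+\delta\,\psi(\kappa_{ij}).
\]
An isomorphism with the constant deformation is given on $U_i$ by $1+\delta b_i$ with $b_i$ horizontal. Compatibility with the gluing says that $b_j=b_i+\psi(\kappa_{ij})$.
\end{proof}

\section{Vanishing of $p$-curvature and the Kodaira--Spencer class}\label{sec:arith}

In this section we prove Theorem~\ref{thm:C}, by applying Lemma~\ref{lem:cocycle} with $\Lambda=k[\epsilon]/\epsilon^2$.

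\subsection{First-order deformations of Frobenius pullbacks}

Keep the notation of \S\ref{sec:GM}, and assume that $Y$ lifts to $W_2(k)$. Let $F$ be the absolute Frobenius of $Y$, and choose a lift $F_i$ of $F$ over each $U_i$, compatible with the Frobenius of $W_2(k)$. For a local function $a$ with lift $\tilde a$, write $F_i^*\tilde a=\tilde a^p+p\,u_i(\tilde a)$. As in \cite[proof of Th\'eor\`eme 2.1]{DI87}, the formulas
\[
\zeta_i(da)=a^{p-1}da+du_i(\tilde a),\qquad \eta_{ij}(da)=u_j(\tilde a)-u_i(\tilde a)
\]
define $p$-linear maps $\zeta_i\colon\Omega^1_{U_i}\to\Omega^1_{U_i}$ and $\eta_{ij}\colon\Omega^1_{U_i\cap U_j}\to\sO_{U_i\cap U_j}$. They satisfy
\begin{equation}\label{eq:DI}
d\circ\zeta_i=0,\qquad \zeta_j-\zeta_i=d\circ\eta_{ij},\qquad \eta_{ij}+\eta_{jl}=\eta_{il}.
\end{equation}

Let $\sE$ be a rank $r$ bundle on $Y$ with trivialized determinant, and let $\theta$ be a traceless section of $\End(\sE)\otimes\Omega^1_Y$. Denote by $\nabla_0$ the canonical connection on $F^*\sE$, for which the pullback of any local frame of $\sE$ is horizontal. Since the functions killed by $d$ are the $p$-th powers, a horizontal endomorphism of $F^*\sE$ over an open set is $F^*c$ for a unique endomorphism $c$ of $\sE$.

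\begin{construction}\label{con:H}
Apply $\zeta_i$ and $\eta_{ij}$ to the entries of the matrix of $\theta$ in a local frame. By $p$-linearity, this gives traceless sections $\zeta_i(\theta)$ of $\End(F^*\sE)\otimes\Omega^1_Y$ and $\eta_{ij}(\theta)$ of $\End(F^*\sE)$ which do not depend on the frame. Let $\Lambda=k[\epsilon]/\epsilon^2$, and put
\[
\sH_i=F^*\sE|_{U_i}\otimes_k\Lambda,\qquad\nabla_i=\nabla_0-\epsilon\,\zeta_i(\theta),\qquad G_{ij}=1+\epsilon\,\eta_{ij}(\theta)\colon\sH_i\to\sH_j .
\]
As $\epsilon^2=0$, the three identities \eqref{eq:DI} show respectively that $\nabla_i$ is flat, that $G_{ij}$ is horizontal, and that the $G_{ij}$ form a cocycle. We obtain a flat bundle $(\sH,\nabla)$ on $Y_\Lambda/\Lambda$ deforming $(F^*\sE,\nabla_0)$. Its determinant is trivialized as a flat bundle, because $\zeta_i(\theta)$ and $\eta_{ij}(\theta)$ are traceless.
\end{construction}

\begin{lemma}\label{lem:psi}
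The $p$-curvature of $(\sH,\nabla)$ is $\psi(\xi)=\epsilon F^*(\theta(\xi))$, for $\xi$ a local vector field on $Y$.
\end{lemma}

\begin{proof}
Both sides are $p$-linear, so we may take $\xi=\partial_l$. Work on $U_i$ in a pulled-back frame, and write $\theta=\sum_m\theta_m\,dy_m$. Then $\nabla(\partial_l)=\partial_l-\epsilon Q$, where
\[
Q=y_l^{p-1}F^*\theta_l+\sum_m\partial_l\bigl(u_i(\tilde y_m)\bigr)F^*\theta_m .
\]
Using $\partial_l^p=0$ and $\binom{p-1}{j}\equiv(-1)^j$, we find
\[
(\partial_l-\epsilon Q)^p=-\epsilon\sum_{j=0}^{p-1}\partial_l^{\,j}\circ Q\circ\partial_l^{\,p-1-j}=-\epsilon\,(\operatorname{ad}\partial_l)^{p-1}(Q).
\]
The operator $\operatorname{ad}\partial_l$ differentiates the entries of $Q$. The matrices $F^*\theta_m$ have derivative zero, and $\partial_l^p=0$, so $(\operatorname{ad}\partial_l)^{p-1}(Q)=(p-1)!\,F^*\theta_l=-F^*\theta_l$.
\end{proof}

\begin{proposition}\label{prop:charp}
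If the $p$-curvature of the isomonodromy foliation vanishes at $(\sH,\nabla)$, then $\theta(\kappa(v))=0$ in $H^1(Y,\End(\sE))$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cocycle} and~\ref{lem:psi}, there are horizontal endomorphisms $b_i$ of $\sH|_{U_i}$ with
\[
b_j-b_i=\epsilon F^*(\theta(\kappa_{ij})).
\]
Modulo $\epsilon$ they glue to a horizontal endomorphism $F^*a$ of $F^*\sE$. Since $b_i$ commutes with $\psi=\epsilon F^*\theta$, the endomorphism $a$ commutes with $\theta$. By $p$-linearity, $F^*a$ then commutes with $\zeta_i(\theta)$ and $\eta_{ij}(\theta)$, so it defines a global horizontal endomorphism of $\sH$.

Subtracting this endomorphism from each $b_i$, we may assume that $b_i$ is divisible by $\epsilon$. Being horizontal, $b_i$ equals $\epsilon F^*c_i$ for an endomorphism $c_i$ of $\sE|_{U_i}$. Hence $\theta(\kappa_{ij})=c_j-c_i$.
\end{proof}

\subsection{Passage to characteristic zero}

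\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\theta(\kappa(v))\neq0$ for some $t,v,\sE,\theta$ as in $(*)$. These data, and a trivialization of $\det\sE$, descend to a finitely generated $R$-subalgebra $B\subset\CC$. Write $X_B$ and $\sE_B$ for the models of $X_t$ and $\sE$. After inverting a nonzero element of $B$, we may assume that
\begin{enumerate}
\item $B$ is smooth over $\ZZ$;
\item all the $B$-modules $H^i(X_B,\End(\sE_B))$ are free, so that they commute with base change;
\item some coordinate of $\theta(\kappa(v))\in H^1(X_B,\End(\sE_B))$ is a unit.
\end{enumerate}
Only finitely many primes are invertible in $B$. So there is a homomorphism $B\to k=\overline{\mathbb{F}}_p$ for some prime $p$ at which the $p$-curvature vanishes. By (1) it lifts to $W_2(k)$, and hence so does $Y=X_B\otimes_Bk$. By (2) and (3), the class $\theta(\kappa(v))$ is nonzero on $Y$. This contradicts Proposition~\ref{prop:charp}.
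\end{proof}

\section{Growth of trace functions---unitarity of the monodromy}\label{sec:geom}

In this section we work over $\CC$ and prove Theorem~\ref{thm:D}. Let $n$ be the relative dimension of $f$; we may assume $n\geq1$. The fundamental group of a Zariski neighborhood of $s$ surjects onto $\Gamma$, so after shrinking $S$ we may also assume that $X$ is embedded in the product of $S$ and a projective space. Let $\omega$ be the pullback to $X$ of the Fubini--Study form. It is closed, and K\"ahler on each fiber.

\subsection{Recollections on harmonic metrics}

Let $Y$ be a fiber, with complex structure $J$, and let $(\sV,D)$ be the smooth flat bundle associated to a representation $\rho\colon\pi_1(Y)\to\SL_r(\CC)$. A Hermitian metric $h$ on $\sV$ determines a decomposition $D=D_h+\Psi$, where $D_h$ is unitary and $\Psi$ is a real $1$-form with values in self-adjoint endomorphisms. The form $\Psi$ does not depend on $J$. It is characterized by
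\begin{equation}\label{eq:Psi}
d\bigl(h(u,u)\bigr)=-2h(\Psi u,u)\qquad\text{for all flat local sections }u.
\end{equation}
The \emph{energy} of $h$, and that of $\rho$, are
\begin{equation}\label{eq:energy}
E(J,h)=\int_Y|\Psi|^2\,\omega^n=n\int_Y\tr\bigl((\Psi\circ J)\wedge\Psi\bigr)\wedge\omega^{n-1},\qquad E(\rho)=\inf_hE(J,h).
\end{equation}
The middle equality comes from the identity $|\alpha|^2\omega^n=n\,(\alpha\circ J)\wedge\alpha\wedge\omega^{n-1}$ for real $1$-forms $\alpha$.

\begin{theorem}[Corlette \cite{Cor88}; see also {\cite[\S1]{Sim92}}]\label{thm:corlette}
If $\rho$ is semisimple, the infimum in \eqref{eq:energy} is attained. For a minimizing metric $h$, the operator $D_h^{0,1}$ makes $\sV$ into a holomorphic bundle $\sE$, and $\theta=\Psi^{1,0}$ is a holomorphic section of $\End(\sE)\otimes\Omega^1_Y$.
\end{theorem}

Replacing $h$ by $(\det h)^{-1/r}h$ replaces $\Psi$ by its traceless part, so a minimizing metric has $\tr\Psi=0$. Therefore $\det\sE$ is trivial and $\tr\theta=0$. By GAGA, condition $(*)$ applies to $(\sE,\theta)$. These are the only pairs to which we apply it.

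\subsection{Invariance of the energy}

\begin{proposition}\label{prop:energy}
Assume $(*)$. Then $E(\gamma\cdot\rho)=E(\rho)$ for all $\gamma\in\Gamma$ and all semisimple $\rho\colon\pi\to\SL_r(\CC)$.
\end{proposition}

\begin{proof}
Represent $\gamma$ by a smooth loop $[0,1]\to S(\CC)$, with parameter $\tau$, and pull $X$ back to $[0,1]$. Let $\xi$ be the unique lift of $\partial_\tau$ which is $\omega$-orthogonal to the fibers. Then $\iota_\xi\omega=0$ and $d\omega=0$, so the flow of $\xi$ preserves $\omega$. It identifies the fibers with a single symplectic manifold $(Y,\omega)$ carrying a family of compatible complex structures $J_\tau$. Keep the flat bundle $(\sV,D)$ on $Y$ fixed, and put
\[
e(\tau)=\inf_hE(J_\tau,h).
\]
The time-one flow induces the outer automorphism of $\pi$ given by $\gamma$. So $e(0)=E(\rho)$ and $e(1)=E(\gamma\cdot\rho)$, and we must show that $e$ is constant.

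The Riemannian metrics $\omega(\cdot,J_\tau\cdot)$ vary smoothly, so $E(J_\tau,h)\leq\exp(C|\tau-\tau'|)\,E(J_{\tau'},h)$ with $C$ independent of $h$. Hence $e$ is Lipschitz, and it suffices to show that $e'(\tau_0)=0$ at each interior point $\tau_0$ where $e$ is differentiable. Let $h$ be a minimizing metric for $J_{\tau_0}$, with associated pair $(\sE,\theta)$. The function $E(J_\tau,h)-e(\tau)$ is nonnegative and vanishes at $\tau_0$. Its derivative there is therefore zero, and \eqref{eq:energy} gives
\[
e'(\tau_0)=n\int_Y\tr\bigl((\Psi\circ\dot J)\wedge\Psi\bigr)\wedge\omega^{n-1}.
\]

Since $\dot J$ anticommutes with $J_{\tau_0}$, we have $\dot J=\mu+\bar\mu$ for a $(0,1)$-form $\mu$ with values in $T^{1,0}Y$. Computing $\dot J$ as the Lie derivative along $\xi$ gives $\mu=2i\,\bar\partial\xi^{1,0}$. Thus $\mu$ is a Dolbeault representative of $2i\,\kappa(v)$, where $v$ is the $(1,0)$-part of the velocity of the loop (cf.\ \cite[\S9.1.2]{Voi02}). Write $\Psi=\theta+\theta^*$. Only $2$-forms of type $(1,1)$ pair nontrivially with $\omega^{n-1}$, so
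\[
e'(\tau_0)=2n\operatorname{Re}\int_Y\tr\bigl(\theta(\mu)\wedge\theta\bigr)\wedge\omega^{n-1}.
\]
By $(*)$, we have $\theta(\mu)=\bar\partial c$ for a smooth endomorphism $c$ of $\sE$. As $\bar\partial\theta=0$, the integrand equals $d\bigl(\tr(c\theta)\wedge\omega^{n-1}\bigr)$, and the integral vanishes.
\end{proof}

\subsection{Energy and traces}

Now let $Y=X_s$. Fix a finite symmetric generating set $\Sigma\ni1$ of $\pi$, and put
\[
\|\rho\|=\Bigl(1+\sum_{g\in\Sigma}|\rho(g)|^2\Bigr)^{1/2}\geq\sqrt2,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:estimates}
There are constants $C$ and $C_g$, for $g\in\pi$, such that every $\rho\colon\pi\to\SL_r(\CC)$ satisfies
\begin{enumerate}
\item $|\tr\rho(g)|\leq r\exp\bigl(C_g\sqrt{E(\rho)}\bigr)$, and
\item $\sqrt{E(\rho)}\leq C\log\|\rho\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent the free homotopy class of $g$ by an immersed circle. As $Y$ is oriented, this extends to an immersion $S^1\times\Delta\to Y$, where $\Delta$ is a closed ball of dimension $2n-1$. Let $h$ be any metric on $\sV$. The integral of $|\Psi|$ over $S^1\times\Delta$ is at most a constant times $\int_Y|\Psi|\,\omega^n$, since the immersion is a local diffeomorphism with compact source. By Cauchy--Schwarz and Fubini, there is a loop $\ell=S^1\times\{b\}$ with
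\[
\int_\ell|\Psi|\leq C_g\sqrt{E(J,h)},
\]
where the integral is with respect to arc length and $C_g$ depends only on the immersion. By \eqref{eq:Psi}, parallel transport around $\ell$ multiplies norms by at most $\exp\int_\ell|\Psi|$. This bounds the eigenvalues of $\rho(g)$. Now take the infimum over $h$.

(2) We construct a metric of small energy. Cover $Y$ by small geodesic balls $O_1,\dots,O_m$, lift each to the universal cover, and choose a partition of unity $\phi_i$ subordinate to the cover. The lifts trivialize $(\sV,D)$ over each $O_i$, and so give flat metrics $h_i$ on $\sV|_{O_i}$. The transition matrices are the values of $\rho$ on a fixed finite subset of $\pi$. Hence $h_i\leq\|\rho\|^ah_j$ on $O_i\cap O_j$, with $a\geq1$ independent of $\rho$. Let $N$ be the least integer with $2^{N-1}\geq\|\rho\|^a$, and set
\[
h=\sum_i\phi_i^N\,h_i .
\]

We claim that $\phi_i^{N-1}h_i\leq2m\,h$ on $O_i$. At a point where $\phi_i\geq1/(2m)$ this is clear. At any other point choose $j$ with $\phi_j\geq1/m$. Then $\phi_i\leq\phi_j/2$, so
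\[
\phi_i^{N-1}h_i\leq2^{1-N}\|\rho\|^a\,\phi_j^{N-1}h_j\leq\phi_j^{N-1}h_j\leq m\,h .
\]
This proves the claim. For a flat local section $u$, it follows from \eqref{eq:Psi} that
\[
2\,|h(\Psi u,u)|=\Bigl|\sum_iN\phi_i^{N-1}h_i(u,u)\,d\phi_i\Bigr|\leq2mN\Bigl(\sum_i|d\phi_i|\Bigr)h(u,u).
\]
Since $\Psi$ is self-adjoint, $|\Psi|=O(N)=O(\log\|\rho\|)$, with constants independent of $\rho$.
\end{proof}

\subsection{The unitarity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix $g\in\pi$ and an integer $d\geq CC_g$. By Lemma~\ref{lem:estimates} and Proposition~\ref{prop:energy}, for all $\gamma\in\Gamma$ and all semisimple $\rho$,
\[
|(\gamma^*\tr_g)(\rho)|\leq r\exp\bigl(C_g\sqrt{E(\gamma\cdot\rho)}\bigr)=r\exp\bigl(C_g\sqrt{E(\rho)}\bigr)\leq r\,\|\rho\|^d .
\]
The bound $|(\gamma^*\tr_g)(\rho)|\leq r\|\rho\|^d$ then holds for every $\rho$. Indeed, write $\rho$ in an orthonormal basis adapted to a Jordan--H\"older filtration and delete the off-diagonal blocks. The result is semisimple and has the same character, and its norm is no larger.

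The entries $z_1,\dots,z_q$ of the matrices $\rho(g')$, for $g'\in\Sigma$, embed the reduced variety $\Hom(\pi,\SL_r(\CC))$ in the chart $z_0=1$ of $\mathbb{P}^q$. Let $\overline H$ be the normalization of its closure. The Fubini--Study norm of $z_0$ at $\rho$ is $\|\rho\|^{-1}$. So $z_0^d\cdot\gamma^*\tr_g$ is a rational section of $\sO_{\overline H}(d)$ of pointwise norm at most $r$, and by normality it is regular. Thus multiplication by $z_0^d$ identifies the orbit of $\tr_g$ with a bounded subset of the finite-dimensional space $H^0(\overline H,\sO(d))$.

For the last assertion, choose finitely many trace functions generating the coordinate ring, and let $V$ be the span of their orbits. The image of $\Gamma$ in $\GL(V)$ is a bounded subgroup, so it preserves a Hermitian inner product. Evaluation gives an equivariant closed embedding $(M_{B,\CC})_{\mathrm{red}}\hookrightarrow V^\vee$.
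\end{proof}

\section{Finiteness of the monodromy}\label{sec:finite}

It remains to combine the boundedness of Theorem~\ref{thm:D} with the discreteness supplied by an integral point.

\subsection{Jets at integral points}

In the following lemma the integral point may be singular.

\begin{lemma}\label{lem:jets}
Let $M=\Spec A$ be of finite type over $\ZZ$, and let $W$ be an irreducible component of $M_\CC$ containing a point $w\in M(\Zbar)$. Let $\mathcal{F}\subset A$ be a set whose elements, viewed as functions on $M(\CC)$, form a bounded subset of a finite-dimensional complex vector space $V$. Then the elements of $\mathcal{F}$ have only finitely many distinct restrictions to $W(\CC)$.
\end{lemma}

\begin{proof}
Replace $A$ by its image in the ring of functions on $M(\CC)$, which changes neither $M(\CC)$ nor $M(\Zbar)$. Then $A$ is reduced and torsion-free, so $A_\CC$ is reduced, and is the ring of regular functions on $M(\CC)$. We may take $V\subset A_\CC$ to be the span of $\mathcal{F}$.

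Let $\mathfrak{p}$ be the kernel of $w\colon A\to\Zbar$. The ring $A/\mathfrak{p}$ is finitely generated and integral over $\ZZ$, hence is a finitely generated abelian group. Since $A$ is Noetherian, so is $A/\mathfrak{p}^m$ for every $m$. The image of $A$ in the finite-dimensional space
\[
(A/\mathfrak{p}^m)\otimes\CC=A_\CC/\mathfrak{p}^mA_\CC
\]
is therefore discrete. The image of $\mathcal{F}$ in this space is also bounded, so it is finite.

The subspaces $V\cap\mathfrak{p}^mA_\CC$ decrease with $m$, so they stabilize; fix $m$ in the stable range. If two elements of $\mathcal{F}$ agree modulo $\mathfrak{p}^mA_\CC$, their difference lies in every power of the maximal ideal of $w$ in $A_\CC$. By Krull's intersection theorem it vanishes on a Zariski neighborhood of $w$, and hence on $W$.
\end{proof}

\begin{theorem}\label{thm:finite}
Assume $(*)$, and let $Z\subset M_B(\CC)$ be the union of the irreducible components which contain a $\Zbar$-point. Then $\Gamma$ acts on $Z$ through a finite quotient.
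\end{theorem}

\begin{proof}
The action of $\Gamma$ on $M_B$ is defined over $\ZZ$. So $Z$ is $\Gamma$-stable, and the functions $\gamma^*\tr_g$ are defined over $\ZZ$. Choose $g_1,\dots,g_l\in\pi$ whose traces separate the points of $M_B(\CC)$. By Theorem~\ref{thm:D} and Lemma~\ref{lem:jets}, applied to each of the finitely many components of $Z$, the set
\[
\{(\gamma^*\tr_{g_i})|_Z:\gamma\in\Gamma,\ 1\leq i\leq l\}
\]
is finite. The group $\Gamma$ permutes this set. The kernel of the permutation action has finite index, and it acts trivially on $Z$ because the set separates points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition $(*)$ holds by Theorem~\ref{thm:C}, and $M_B(\Zbar)\subset Z$. Apply Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Algebraicity of leaves}\label{subsec:esbt}

We again work over $\CC$. Simpson \cite[\S\S6--8]{Sim94} constructed the relative coarse moduli space $M_{\mathrm{dR}}(X/S,r)$, and identified its analytification with $(M_{B,\CC}^{\mathrm{an}}\times\widetilde S)/\Gamma$, where $\widetilde S$ is the universal cover of $S(\CC)$. The leaves of the isomonodromy foliation are the images of the sets $\{[\rho]\}\times\widetilde S$. The passage from finite orbits to algebraic leaves is known, and \cite{LL26} quotes it from \cite{LL25}. We include a proof for completeness.

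\begin{lemma}\label{lem:leaves}
If $[\rho]\in M_B(\CC)$ has finite $\Gamma$-orbit, then its leaf $L$ is Zariski closed in $M_{\mathrm{dR}}(X/S,r)$.
\end{lemma}

\begin{proof}
As the orbit is finite, $L$ is closed in the analytic topology, so it is enough to show that $L$ is constructible. Write $\rho=\bigoplus\rho_i$ with $\rho_i$ irreducible of rank $r_i$. Some finite index subgroup $\Gamma'\subset\Gamma$ fixes the isomorphism class of each $\rho_i$. Let $S'\to X$ be the finite \'etale cover corresponding to the preimage of $\Gamma'$ in $\pi_1(X)$. Then $S'\to S$ is smooth, proper and surjective, and $X'=X\times_SS'\to S'$ has a section, so $\pi_1(X')=\pi\rtimes\pi_1(S')$.

This semidirect product acts on $\CC[\pi]$, with $\pi$ acting by left multiplication. It preserves the kernel of the surjection $\rho_i\colon\CC[\pi]\to\End(\CC^{r_i})$, because that kernel depends only on the isomorphism class of $\rho_i$. Thus $\rho_i^{\oplus r_i}$ extends to $\pi_1(X')$, and hence so does $\rho^{\oplus r!}$. By \cite[II, Th\'eor\`eme 5.9]{Del70}, every local system on a smooth complex variety comes from an algebraic flat bundle. The extension therefore defines an $S$-morphism $\sigma\colon S'\to M'$, where $M'$ is the coarse moduli space of flat bundles of rank $r\cdot r!$ on $X/S$.

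The morphism $j\colon M_{\mathrm{dR}}(X/S,r)\to M'$ given by $\sH\mapsto\sH^{\oplus r!}$ is injective on complex points. Paths in $S$ lift to $S'$, so $\sigma(S')=j(L)$. Hence $L=j^{-1}(\sigma(S'))$ is constructible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every component of $M_{B,\CC}$ contains a $\Zbar$-point. (If the hypothesis is read as referring to the components of the $\ZZ$-scheme $M_B$, this follows by Galois conjugation.) So $Z=M_B(\CC)$, and the action factors through a finite group by Theorems~\ref{thm:C} and~\ref{thm:finite}. The leaves are algebraic by Lemma~\ref{lem:leaves}.
\end{proof}

\end{document}
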